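\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\parindent = 0cm
\parskip = .3cm

\title[Quotients by Groups with Small Stabilizers]{Quotients of Large Boolean Lattices by Groups with Small Stabilizers are\\ Symmetric Chain Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a conjecture of Canfield and Mason, the quotient $B_n/G$ of the Boolean lattice by any permutation group $G$ is a symmetric chain order. Duffus, McKibben-Sanders and Thayer proved this for groups generated by powers of disjoint cycles. We prove it for all sufficiently large $n$ when $G$ is semiregular, when $G$ is transitive of order at most $n^{1.01}$, and when $G$ is transitive and its non-identity elements have a bounded number of fixed points. In particular, the dihedral case holds for all but finitely many $n$. The longest chains are chosen at random, and the others are obtained from expansion estimates in the quotient.
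\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $P$ be a finite ranked partially ordered set with levels $P_0, P_1, \ldots, P_n$. A chain in $P$ is \emph{symmetric} if, for some $k$, it consists of one element from each of $P_k, P_{k+1}, \ldots, P_{n-k}$. A partition of $P$ into such chains is a \emph{symmetric chain decomposition} (\emph{SCD}), and an ordered set that has one is a \emph{symmetric chain order} (\emph{SCO}). The basic example is the Boolean lattice $B_n$ of subsets of $[n] = \{1, \ldots, n\}$ \cite{BTK}.

A subgroup $G$ of $S_n$ acts on $B_n$. Write $[A]$ for the orbit of a set $A$, and put $[A] \le [B]$ when $gA \subseteq B$ for some $g \in G$. This defines the \emph{quotient} $B_n/G$, which is ranked by cardinality. The conjecture of Canfield and Mason \cite{CM} is that every such quotient is an SCO.

For the group generated by an $n$-cycle, an SCD was found by Griggs, Killian and Savage \cite{GKS} when $n$ is prime, and by Jordan \cite{KKJ} in general; Hersh and Schilling \cite{HS} gave a second construction. Duffus, McKibben-Sanders and Thayer \cite{DMT} extended the result to groups generated by powers of disjoint cycles. Dhand \cite{D} showed that $P^n/\mathbb{Z}_n$ is an SCO whenever $P$ is, and Duffus and Thayer \cite{DT} treated wreath products of the groups in \cite{DMT}. Both \cite{DMT} and \cite{DT} single out the dihedral group $D_{2n}$ as the next case. It is Problem 1 of \cite{DT}, where it is recorded as known only for $n \le 4$. The conjecture also contains Stanley's problem on the lattices of partitions in a box, for which Wen \cite{W} has recently given a computer proof with six rows. Harman, Rosas, Troutman and Wu \cite{HRTW} list even the fractional form of the conjecture as open.

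These general constructions build the group from cyclic pieces. Here we assume only that certain stabilizers are small, and place no condition on the abstract structure of $G$. The price is that $n$ must be large. We do not compute the threshold, so finitely many dihedral cases remain open, as does the full conjecture.

Stanley \cite{RPS} proved that $B_n/G$ is always rank-symmetric, rank-unimodal and strongly Sperner. By a theorem of Griggs \cite{JRG}, the LYM property would then give an SCD. But that property fails for our groups. If $n = 3k$ and $G = D_{2n}$, the orbit of $\{3, 6, \ldots, n\}$ has just one upper cover, although for large $n$ level $k+1$ is about twice the size of level $k$. We keep Griggs's scheme of growing chains outward from the middle by common systems of representatives, and replace the LYM property with a weaker comparison between upward and downward expansion. That comparison is proved away from the extreme levels, which are first covered by a sparse family of random chains.

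\section{The Main Results}\label{s:main}

\begin{theorem}\label{T:main}
For each positive integer $t$ there is an $n_0(t)$ with the following property. Let $n \ge n_0(t)$, let $s = n^{1/(100t)}$, and let $G$ be a subgroup of $S_n$ such that
\begin{description}
\item[(2.1)] the pointwise stabilizer of any $t$ distinct points has order at most $s$;
\item[(2.2)] every non-identity element moves at least $n/(2s)$ points; and
\item[(2.3)] every orbit of $G$ on $[n]$ has at least $t$ points.
\end{description}
Then $B_n/G$ is a symmetric chain order. If $G$ is transitive, {\bf (2.1)} alone is enough.
\end{theorem}

A group is \emph{semiregular} if no non-identity element fixes a point. The key lemma of \cite{DMT} is the case of cyclic semiregular groups. Taking $t = 1$ in (a) and (b) below, and $t = f+1$ in (c), we obtain the following.

\begin{corollary}\label{C:families}
For all sufficiently large $n$, the quotient $B_n/G$ is an SCO if
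\begin{itemize}
\item[(a)] $G$ is semiregular;
\item[(b)] $G$ is transitive and $|G| \le n^{1.01}$; or
\item[(c)] $G$ is transitive and no non-identity element fixes more than $f$ points, where $f$ is fixed in advance.
\end{itemize}
This includes $D_{2n}$, all transitive abelian groups, all Frobenius groups, and $\mathrm{PSL}_2(q)$ and $\mathrm{PGL}_2(q)$ acting on the projective line.
\end{corollary}

The new groups can be combined with the earlier ones.

\begin{corollary}\label{C:products}
Let $G = G_1 \times \cdots \times G_r \le S_n$, where the factors act on disjoint sets and each is either generated by a power of a cycle or covered by Theorem \ref{T:main}. Let $L \le S_l$ be generated by powers of disjoint cycles. Then $B_n/G$ and $B_{nl}/(G \wr L)$ are SCOs.
\end{corollary}

\begin{proof}
The first quotient is a product of SCOs, by \cite{DMT} and Theorem \ref{T:main}, so it is an SCO. The second is $(B_n/G)^l/L$, and $P^l/L$ is an SCO for every SCO $P$ \cite{D, DT}.
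\end{proof}

Theorem \ref{T:main} is deduced from three lemmas. From now on $t$ is fixed, $n$ is large, and $G$ satisfies {\bf (2.1)}--{\bf (2.3)}. Asymptotic notation refers to $n \to \infty$ and is uniform in $G$ and in the level $k$. Set
$$K = s^2, \qquad h = \lceil s^4 \rceil, \qquad m = \lceil s^5 \rceil, \qquad M = n^{1/10}.$$
We often use that $|G| \le sn^t$ and $m + 1 \le M$, that every fixed power of $n$ is $e^{o(h/s)}$, and that $n^h = 2^{o(m)}$.

Let $P = B_n/G$ and $p_k = |P_k|$. Complementation is an order-reversing bijection of $P$. A family $\cF$ of sets is \emph{invariant} if it is a union of orbits, and then $\|\cF\|$ denotes the number of these orbits. A \emph{facet} of a set is obtained by deleting one point. Let $\omega(A)$ be the order of the setwise stabilizer of $A$, and let
$$T(A) = \{ g \in G \ | \ |gA - A| \le 2 \}.$$
Let $\cI_k$ be the family of $k$-sets with $\omega(A) > 1$, and $\cE_k$ the family of $k$-sets with $|T(A)| > K$.

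\begin{lemma}\label{L:count}
If $h \le |A| \le m+1$ then $|T(A)| \le M$. If $h \le k \le (n+1)/2$ then
$$|\cI_k| \le e^{-k/(10s)} \binom{n}{k} \quad \text{and} \quad |\cE_k| \le 2^{o(k)}.$$
\end{lemma}

Call a family $\cS$ of sets of equal size \emph{scattered} if
$$\sum_{A' \in \cS - \{A\}} 2^{-|A - A'|/2} < \frac12 \quad \text{for all } A \in \cS .$$
This property is preserved by taking complements. Given an invariant family $\cR$, let $\cR_k$ consist of its $k$-element members. Call $\cR$ \emph{sparse} if
\begin{description}
\item[(2.4)] for $h < k \le m$, each $(k-1)$-set lies in at most $n^{2/5}$ members of $\cR_k$;
\item[(2.5)] for $h < k \le m$, each $(k+1)$-set has a facet outside $\cR$; and
\item[(2.6)] for $m \le k \le n/2$, $\cR_k$ is scattered and $|\cR_k| \le |G| n^h$.
\end{description}

\begin{lemma}\label{L:reserve}
There are $p_h$ disjoint symmetric chains in $P$ that cover all the levels $P_k$ with $k \le h$ or $k \ge n-h$ and have this property: the family $\cR$ of sets whose orbits lie on these chains is sparse, and so is the family of complements of members of $\cR$.
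\end{lemma}

For $h < k < n/2$, put $\rho = (n-k)/(k+1)$ and define, for $z \ge 0$,
$$\lambda_k(z) = \begin{cases}
n^{2/3} & \text{if } z \le 2^{k/10} \text{ and } k < m,\\
1 & \text{if } z \le 2^{k/10} \text{ and } k \ge m,\\
\max\{1, (1 - \frac{1}{10k})\rho\} & \text{if } z > 2^{k/10}.
\end{cases}$$
Each $\lambda_k$ is nondecreasing and at least 1. The last maximum equals $(1 - \frac{1}{10k})\rho$ unless $n = 2k+1$, in which case $\lambda_k$ is identically 1.

\begin{lemma}\label{L:expand}
Let $\cR$ be sparse, let $Q_j$ be the set of orbits of $j$-sets outside $\cR$, and let $h < k < n/2$. Let $X \subseteq Q_k$ and $z = |X|$.
\begin{description}
\item[(2.7)] If $k + 1 \le n/2$, then at least $\lambda_k(z) z$ elements of $Q_{k+1}$ cover a member of $X$.
\item[(2.8)] If $z \le p_k/2$, then at most $\lambda_k(z) z$ elements of $Q_{k+1}$ cover no member of $Q_k - X$.
\end{description}
\end{lemma}

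\begin{proof}[Proof of Theorem \ref{T:main}]
Delete the chains of Lemma \ref{L:reserve} from $P$ and call the remainder $Q$. Then $|Q_k| = |Q_{n-k}| = p_k - p_h$ for $h < k < n-h$. Lemma \ref{L:expand} applies to $Q$ and, by complementation, to its dual. It is enough to partition $Q$ into symmetric chains of $P$.

If $n$ is even, begin with the elements of $Q_{n/2}$ as one-element chains. If $n = 2k+1$, begin with a perfect matching between $Q_k$ and $Q_{k+1}$. Were there none, Hall's theorem would give $X \subseteq Q_k$ and $Y \subseteq Q_{k+1}$, with no comparabilities between them, such that $|X| + |Y| > |Q_k|$. By duality assume $|X| \ge |Y|$. Then $Z = Q_k - X$ satisfies $|Z| < |Y|$ and $|Z| < p_k/2$, which contradicts {\bf (2.8)} for $Z$.

Now let $h < k \le n/2 - 1$, and suppose that $Q_{k+1} \cup \cdots \cup Q_{n-k-1}$ has been partitioned into symmetric chains. Call a chain \emph{long} if it runs from $Q_{k+1}$ to $Q_{n-k-1}$. For $X \subseteq Q_k$, let $N(X)$ be the set of long chains whose least element covers a member of $X$. Define $N(Y)$ dually for $Y \subseteq Q_{n-k}$. We need one set of long chains that can be matched bijectively with $Q_k$ at the bottom and with $Q_{n-k}$ at the top. By the theorem of Ford and Fulkerson on common systems of distinct representatives \cite{FF}, such a set exists if and only if
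$$|N(X) \cap N(Y)| \ge |X| + |Y| - |Q_k| \quad \text{for all } X \subseteq Q_k, \ Y \subseteq Q_{n-k}.$$
We may assume that the right side is positive and, by duality, that $|X| \le |Y|$. Put $Z = Q_{n-k} - Y$, so that $|Z| < |X|$ and $|Z| < p_k/2$. By the dual of {\bf (2.8)}, at most $\lambda_k(|Z|)|Z|$ long chains lie outside $N(Y)$. With {\bf (2.7)} this gives
$$|N(X) \cap N(Y)| \ge \lambda_k(|X|)|X| - \lambda_k(|Z|)|Z| \ge |X| - |Z|,$$
as required. Extend the matched chains at both ends, and continue until $Q$ is exhausted.

Finally, suppose that $G$ is transitive and is assumed to satisfy only {\bf (2.1)}. Condition {\bf (2.3)} is clear. If $g \ne 1$ moves fewer than $n/(2s)$ points, then $g$ has more than $2s$ conjugates, because their supports cover $[n]$. A random $t$-set meets any one of these supports with probability less than $t/(2s) \le 1/2$. So some $t$-set is fixed pointwise by more than $s$ conjugates, contrary to {\bf (2.1)}. Hence {\bf (2.2)} holds too.
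\end{proof}

\section{The Proof of Lemma \ref{L:count}}\label{S:count}

Let $h \le |A| \le m+1$ and choose $t+2$ points of $A$. Each $g \in T(A)$ maps some $t$ of them into $A$. By {\bf (2.1)},
$$|T(A)| \le \binom{t+2}{2}(m+1)^t s = O(s^{5t+1}) = O(n^{3/50}),$$
which is less than $M$.

Now let $h \le k \le (n+1)/2$. By {\bf (2.2)}, each $g \ne 1$ has at least $n/(6s)$ disjoint 2-sets of the form $\{v, gv\}$. Form a random set by taking each point independently with probability $p = k/n \le 2/3$. It is fixed by $g$ with probability at most
$$(1 - 2p(1-p))^{n/(6s)} \le e^{-k/(9s)}.$$
Its most likely size is $k$, which therefore has probability at least $1/(n+1)$. Thus $|\cI_k| \le (n+1)|G| e^{-k/(9s)} \binom nk$, and the bound on $\cI_k$ follows.

Let $A \in \cE_k$ and $r = \lceil \log_2 n \rceil$. There are $g_1, \ldots, g_r \in T(A)$, not necessarily distinct, that generate a group $H$ of order greater than $K$. Indeed, as long as the order is at most $K$, another element of $T(A)$ at least doubles it. Record the $g_i$ and the sets $A \triangle g_iA$, each of size at most 4. The number of possible records is at most $(|G|(n+1)^4)^r = 2^{O(\log^2 n)}$.

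If $A$ and $A'$ have the same record, then $S = A \triangle A'$ is fixed by $H$, and $|S| \le 2k$. Let $f(g)$ be the number of points of $S$ fixed by $g$. Counting ordered $t$-tuples of distinct fixed points and using {\bf (2.1)},
$$\sum_{g \in H} \max\{f(g) - t, 0\}^t \le s(2k)^t .$$
The number of $H$-orbits in $S$ is the mean of $f$ over $H$. By convexity it is at most $t + 2k(s/K)^{1/t} = t + 2ks^{-1/t}$. So each record belongs to at most $(n+1)^{t + 2ks^{-1/t}} = 2^{o(k)}$ sets, and $|\cE_k| \le 2^{o(k)}$. \hfill $\square$

\section{The Proof of Lemma \ref{L:reserve}}\label{S:reserve}

We first construct the two ends of each chain and then join them at random.

{\bf Claim:} There are two partitions $\{C_a\}$ and $\{C'_a\}$ of $P_0 \cup \cdots \cup P_h$ into saturated chains, both indexed by $1 \le a \le p_h$, such that for each $a$ we have $|C_a| = |C'_a|$, and the greatest elements of $C_a$ and $C'_a$ are the orbits of disjoint $h$-sets $A_a$ and $A'_a$.

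{\bf Case 1:} Every orbit of $G$ on $[n]$ has more than $h^2$ points.

For $j < n/2$, the level $P_j$ can be matched into $P_{j+1}$ along covering relations \cite{RPS}. These matchings give a partition $\{C_a\}$, and we take $C'_a = C_a$. If $|A| = h$ and $g \in G$ is uniformly random, the expected size of $A \cap gA$ is less than $h^2/h^2 = 1$. So $A'_a$ can be taken to be a translate of $A_a$.

{\bf Case 2:} Some orbit has at most $h^2$ points.

By {\bf (2.1)} and {\bf (2.3)}, $|G| \le sh^{2t} \le M$. We prove the {\bf Claim} with $j$ in place of $h$, by induction on $j \le h$. The case $j = 0$ is trivial. Assume it for some $j < h$.

For each $a$, the sets $A_a \cup \{v\}$ with $v \notin A_a \cup A'_a$ lie in at least $(n - 2h)/M \ge h$ orbits. Each element of $P_{j+1}$ covers at most $h$ elements. By Hall's theorem we can enlarge all the $A_a$ by such points so that their orbits remain distinct. Then enlarge the $A'_a$ in the same way, avoiding the new $A_a$.

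Each of the two partitions now misses $p_{j+1} - p_j$ elements of $P_{j+1}$. We have $p_{j+1} \ge \binom{n}{j+1}/M$ and $p_j \le \frac{2h}{n}\binom{n}{j+1}$, and a given $(j+1)$-set meets at most $\frac{h^2}{n}\binom{n}{j+1}$ sets of its own size. The last two quantities are $o(p_{j+1})$. Form a bipartite graph on the two sets of missed orbits, joining orbits that have disjoint members. Each vertex is adjacent to more than half of the other side, so there is a perfect matching. Its edges give the new pairs of one-element chains. This proves the {\bf Claim}.

Independently for each $a$, choose a uniformly random linear order on $[n] - (A_a \cup A'_a)$. For $h \le k \le n-h$, let $A_a^k$ consist of $A_a$ and the first $k-h$ points, and let $O_a^k = [A_a^k]$. Since $A_a^{n-h}$ is the complement of $A'_a$, the chain $C_a$, the orbits $O_a^k$ and the complements of the elements of $C'_a$ together form a symmetric chain. Complementation interchanges $A_a$ with $A'_a$ and reverses the random orders, so the two halves of the construction have the same form.

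For $h < k \le m$ and any $k$-set $B$,
\begin{equation}\label{E:load}
\sum_a \Pr(B \in O_a^k) \le M \binom{k}{h} \binom{n-2h}{k-h}^{-1} \le \ell, \quad \text{where } \ell = \frac{2M^2}{n}.
\end{equation}
Indeed, each $h$-subset of $B$ equals $gA_a$ for at most $M$ pairs $(a,g)$, by Lemma \ref{L:count}, and for each pair $\Pr(gA_a^k = B) \le \binom{n-2h}{k-h}^{-1}$.

Write $A^+ = \bigcup_{g \in T(A)} gA$. Then $(gA)^+ = g(A^+)$ for all $g \in G$, and $|A^+ - A| \le 2M$ when $h \le |A| \le m$. Let $r = \lceil n^{1/4} \rceil$. We wish to avoid the following events, in which $a, b, c$ are distinct. For $h < k \le m$:
\begin{description}
\item[(4.1)] the point of $A_a^k - A_a^{k-1}$ lies in $(A_a^{k-1})^+$;
\item[(4.2)] $O_a^k = O_b^k$;
\item[(4.3)] some $(k+1)$-set contains two members of $O_a^k$ and two of $O_b^k$;
\item[(4.4)] some $(k+1)$-set contains a member of each of $O_a^k$, $O_b^k$, $O_c^k$;
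\item[(4.5)] for $r$ given indices $a$, some $(k-1)$-set lies in a member of each $O_a^k$.
\end{description}
For $m \le k \le n/2$:
\begin{description}
\item[(4.6)] $|A_a^k - gA_b^k| \le k/5$ for some $g \in G$;
\item[(4.7)] $|A_a^k - gA_a^k| \le k/(10s)$ for some $g \ne 1$.
\end{description}
We also wish to avoid the corresponding events for the complemented chains.

The Lov\'asz local lemma \cite[Chapter 5]{AS}, with weight $2\Pr(E)$ on an event $E$, gives this criterion. If each event depends on at most $r$ of a set of independent variables, and the events depending on any one variable have total probability at most $1/(8r)$, then with positive probability none occurs.

Fix $a$ and $k$. Each event is symmetric in its indices. The total probabilities of the events of types {\bf (4.1)}--{\bf (4.5)} that involve $a$ are at most
$$\frac{4M}{n}, \qquad \ell, \qquad M^2\ell, \qquad n(M\ell)^2, \qquad \frac{M(n\ell)^{r-1}}{(r-1)!},$$
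respectively. The first bound follows from $|A^+ - A| \le 2M$. For the others, condition on $A_a^k$ and apply (\ref{E:load}) and independence. After translation, the set in {\bf (4.3)} is one of at most $M$ sets $A_a^k \cup gA_a^k$ with $g \in T(A_a^k)$. The set in {\bf (4.4)} is one of at most $n$ upper covers of $A_a^k$, and the set in {\bf (4.5)} is one of its at most $M$ facets. As $n\ell = 2n^{1/5}$, the sum of all five bounds over $k \le m$ is $O(M^7/n) = O(n^{-3/10})$.

For the last two types, fix $g$, and in {\bf (4.6)} condition on $A_b^k$. Let $Y$ be the cardinality in question. In {\bf (4.6)} its mean is at least $(k-h)(n-2h-k)/(n-2h) \ge 2k/5$. In {\bf (4.7)}, at least $n/(2s) - 4h$ points $v$ are such that $v$ and $g^{-1}v$ are distinct and outside $A_a \cup A'_a$. Each of them lies in $A_a^k - gA_a^k$ with probability at least $(\frac12 - o(1))k/n$, so the mean is at least $k/(5s)$.

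Exchanging one of the $k-h$ random points of $A_a^k$ for another changes $Y$ by at most 2. By Azuma's inequality \cite[Chapter 7]{AS}, $\Pr(Y \le d) \le e^{-d^2/(8k)}$ whenever the mean is at least $2d$. So these events contribute at most
$$\sum_{m \le k \le n/2} |G| \left( n^h e^{-k/200} + e^{-k/(800s^2)} \right) = o(1/n).$$
The total for the variable $a$, including the complemented events, is $o(1/r)$. We may therefore fix an outcome in which none of the events occurs.

The chains are disjoint because {\bf (4.2)}, {\bf (4.6)} and their complemented versions fail. By symmetry, it remains to check that $\cR$ is sparse.

A $(k-1)$-set lies in members of fewer than $r$ orbits $O_a^k$. By Lemma \ref{L:count} it lies in at most $M$ members of each. Since $rM \le n^{2/5}$, this gives {\bf (2.4)}. For {\bf (2.6)}, we have $|\cR_k| \le |G|p_h \le |G|n^h$, and the sum in the definition of a scattered family is at most
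$$|G| 2^{-k/(20s)} + |G| n^h 2^{-k/10} < 1/2 .$$

To prove {\bf (2.5)}, suppose that all facets of a $(k+1)$-set $B$ are in $\cR$. Since {\bf (4.3)} and {\bf (4.4)} fail, some $O_a^k$ contains all but at most one of them. Translating $B$, write $B = A \cup \{v, w\}$, where $A = A_a^{k-1}$ and $A \cup \{v\} = A_a^k$. Since {\bf (4.1)} fails, $v \notin A^+$. If $gA \subseteq B$, then both $g$ and $g^{-1}$ are in $T(A)$. Hence
\begin{equation}\label{E:mark}
gA \subseteq B \quad \text{implies} \quad gA \subseteq A^+, \ \ v \notin gA \ \text{ and } \ gv \notin A .
\end{equation}

Suppose first that $A \cup \{w\} = g(A \cup \{v\})$ for some $g$. By (\ref{E:mark}), $gv = w$ and $gA = A$. So $w \notin g(A^+) = A^+$, and $B \cap A^+ = A$. By (\ref{E:mark}) again, every member of $O_a^k$ inside $B$ contains $A$. There are then only two such members, a contradiction.

Otherwise $A \cup \{w\} \in O_b^k$ with $b \ne a$, so $A \cup \{w\} = D \cup \{u\}$ with $D \in O_b^{k-1}$. The facet $D \cup \{v\}$ of $B$ is different from $A \cup \{w\}$, so it equals $g(A \cup \{v\})$ for some $g$. By (\ref{E:mark}), $gv = v$ and $gA = D$. Thus $O_a^{k-1} = O_b^{k-1}$, although the chains are disjoint. \hfill $\square$

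\section{The Proof of Lemma \ref{L:expand}}\label{S:expand}

We need one tool for very small families and another for all the rest. The first combines the rank argument behind Stanley's matchings with the bound of Frankl and Pach \cite{FP} on the support of a null design, adapted to allow a scattered family to be deleted. Write $\partial\cF$ for the family of facets of members of $\cF$.

\begin{lemma}\label{L:null}
Let $j \ge 4$. Let $\cF$ be an invariant family of fewer than $2^{j/4}$ sets of size $j$, and let $\cS$ be an invariant scattered family of $(j-1)$-sets, possibly empty. Then $\|\partial\cF - \cS\| \ge \|\cF\|$.
\end{lemma}

\begin{proof}
Suppose not. Counting equations and unknowns, we find a nonzero real function $\varphi$ on $j$-sets, constant on orbits and supported on $\cF$, such that $\sum_{B \supset A} \varphi(B) = 0$ for all $(j-1)$-sets $A \notin \cS$. Choose $B_0$ with $\varphi(B_0) \ne 0$.

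There is a set $C \subseteq B_0$, contained in no member of $\cS$, with $|B_0 - C| \ge j/4$. If $\cS$ is empty, take $C = \emptyset$. Otherwise choose $A_0 \in \cS$ with $|B_0 - A_0|$ least. For $A \in \cS$,
$$|A_0 - A| \le |A_0 - B_0| + |B_0 - A| \le 2|B_0 - A| .$$
A uniformly random subset of $B_0$ lies in $A$ with probability $2^{-|B_0 - A|}$. So with probability greater than $1/2$ it lies in no member of $\cS - \{A_0\}$. With probability at least $1/2$ it has at most $j/2$ points. Take a subset with both properties and add a point of $B_0 - A_0$ to obtain $C$.

If $C \subseteq D \subsetneq B_0$, summing the equations for all $(j-1)$-sets $A \supseteq D$ gives $\sum_{B \supseteq D} \varphi(B) = 0$. By inclusion-exclusion, whenever $C \subseteq D \subseteq B_0$,
$$\sum_{B \,:\, B \cap B_0 = D} \varphi(B) = (-1)^{|B_0 - D|}\varphi(B_0) \ne 0 .$$
Hence $|\cF| \ge 2^{|B_0 - C|} \ge 2^{j/4}$, a contradiction.
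\end{proof}

The second tool is a standard spectral estimate, applied with stabilizer weights so that it counts orbits. Let $k < n/2$, and let $\cX$ and $\cY$ be invariant families of $k$-sets and $(k+1)$-sets. With all sums taken over $A \in \cX$ and $B \in \cY$ such that $A \subset B$, and with $x_+ = \max\{x, 0\}$, define
$$\Sigma = \frac{1}{|G|} \sum \min\{\omega(A), \omega(B)\},$$
$$\Delta = \frac{1}{|G|} \sum (\omega(A) - \omega(B))_+ , \qquad \Delta' = \frac{1}{|G|} \sum (\omega(B) - \omega(A))_+ .$$
Note that $\sum_{A \in \cF} \omega(A) = |G| \, \|\cF\|$ for every invariant family $\cF$.

\begin{lemma}\label{L:spectral}
The inequality
\begin{equation}\label{E:spectral}
\Sigma^2 \le (1 - \gamma)(k+1)(n-k) \|\cX\| \, \|\cY\|
\end{equation}
holds with $\gamma = 0$. It holds with $\gamma = \frac{2(i+1)}{5(k+1)}$ if $0 \le i \le k$ and $|\cX| \binom ni \le \frac35 \binom nk$. Moreover,
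\begin{equation}\label{E:defect}
\Delta \le \min\{ K\|\cY\| + |\cE_{k+1}|, \ n|\cI_k| \}, \qquad \Delta' \le \min\{ K\|\cX\| + |\cE_k|, \ n|\cI_{k+1}| \}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the inclusion operator from functions on $k$-sets to functions on $(k+1)$-sets. The eigenvalues of $U^{\mathsf T}U$ are $\theta_j = (k+1-j)(n-k-j)$ for $0 \le j \le k$, and the corresponding eigenspaces $V_j$ are $S_n$-invariant of dimension $\binom nj - \binom n{j-1}$ (see \cite{De}). Let $\varphi$ and $\psi$ equal $\sqrt{\omega}$ on $\cX$ and $\cY$, respectively, and 0 elsewhere. Then
$$|G|\Sigma \le \langle U\varphi, \psi \rangle, \qquad \langle \varphi, \varphi \rangle = |G| \, \|\cX\|, \qquad \langle \psi, \psi \rangle = |G| \, \|\cY\| .$$
The Cauchy-Schwarz inequality gives (\ref{E:spectral}) with $\gamma = 0$.

The orthogonal projection $\Pi$ onto $V_0 + \cdots + V_i$ commutes with $S_n$, so all its diagonal entries equal $\binom ni / \binom nk$. Under the hypothesis on $i$, its principal submatrix on $\cX$ has trace at most $3/5$, whence $\langle \Pi\varphi, \varphi \rangle \le \frac35 \langle \varphi, \varphi \rangle$. Since $\theta_j \le (1 - \frac{i+1}{k+1})\theta_0$ for $j > i$, we get $\langle U\varphi, U\varphi \rangle \le (1-\gamma)\theta_0 \langle \varphi, \varphi \rangle$. Now (\ref{E:spectral}) follows as before.

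For a facet $A$ of $B$, at least $(\omega(A) - \omega(B))_+$ elements $g$ fix $A$ but not $B$. Such a $g$ lies in $T(B)$ and determines $A = B \cap gB$. Therefore
$$\Delta \le \frac{1}{|G|} \sum_{B \in \cY} |T(B)| \le K\|\cY\| + |\cE_{k+1}| .$$
Also, only sets $A \in \cI_k$ contribute to $\Delta$, and each contributes at most $n$. The bounds on $\Delta'$ are proved in the same way: if $g$ fixes $B$ but not $A$, then $g \in T(A)$ and $B = A \cup gA$.
\end{proof}

We turn to Lemma \ref{L:expand}. Let $\cX$ be the union of the $z$ orbits in $X$. Define three invariant families of $(k+1)$-sets outside $\cR$:
\begin{itemize}
\item $\mathcal{N}$ consists of those with some facet in $\cX$;
\item $\cW$ consists of those with every facet in $\cX \cup \cR$;
\item $\cW_1 \subseteq \cW$ consists of those with every facet in $\cX$.
\end{itemize}
Under the respective hypotheses of {\bf (2.7)} and {\bf (2.8)}, we must show that $\|\mathcal{N}\| \ge \lambda_k(z)z$ and $\|\cW\| \le \lambda_k(z)z$. First observe that
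\begin{equation}\label{E:W}
\|\cW - \cW_1\| \le \begin{cases} kn^{2/5}z & \text{if } k < m, \\ n|\cR_k| & \text{if } k \ge m. \end{cases}
\end{equation}
The second bound is clear. For the first, fix a representative of each orbit in $X$. By {\bf (2.5)}, every orbit in $\cW - \cW_1$ has a member $A \cup \{v\}$ such that $A$ is a representative and $(A - \{u\}) \cup \{v\} \in \cR$ for some $u \in A$. Given $A$ and $u$, {\bf (2.4)} leaves at most $n^{2/5}$ choices of $v$.

{\bf Case 1:} $z \le 2^{k/10}$ and $k \ge m$.

Any $z+1$ orbits contain fewer than $2^{k/4}$ sets. For {\bf (2.7)}, apply Lemma \ref{L:null} with $j = n-k$ to the complements of the members of $\cX$ and of $\cR_{k+1}$. It gives $\|\mathcal{N}\| \ge z$. If $\|\cW\| > z$, apply Lemma \ref{L:null} to $z+1$ orbits of $\cW$, with $\cS = \cR_k$. It gives $\|\cX\| \ge z+1$, which is false. So {\bf (2.8)} holds.

{\bf Case 2:} $z \le 2^{k/10}$ and $k < m$.

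By {\bf (2.4)}, each member of $\cX$ has at least $n/2$ upper covers outside $\cR$. By Lemma \ref{L:count}, at most $M$ of them lie in any one orbit. Each element of $P_{k+1}$ covers at most $M$ elements, so $\|\mathcal{N}\| \ge nz/(2M^2) \ge n^{2/3}z$. Lemma \ref{L:null} with $\cS = \emptyset$ shows, as in Case 1, that $\|\cW_1\| \le z$. By (\ref{E:W}), $\|\cW\| \le (1 + kn^{2/5})z \le n^{2/3}z$.

{\bf Case 3:} $z > 2^{k/10}$.

Now every quantity of size $2^{o(k)}$ is $o(z/k)$. This applies to $|\cE_k|$ and $|\cE_{k+1}|$. It also applies to $n|\cR_j|$ when $k \ge m$, $j \in \{k, k+1\}$ and $j \le n/2$.

Call $z$ \emph{small} if $z \le e^{-k/(20s)}\binom nk$, and \emph{large} otherwise. If $z$ is small, then $|\cX| \le e^{-k/(21s)}\binom nk$. So Lemma \ref{L:spectral} applies with $i = \lfloor k/(25 s \ln n) \rfloor$, and the resulting $\gamma$ satisfies
\begin{equation}\label{E:gamma}
\gamma \ge \frac{1}{70 s \ln n}, \qquad \frac{K}{k} \le \frac{1}{s^2} = o(\gamma).
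\end{equation}
If $z$ is large, Lemma \ref{L:count} shows that $n|\cI_k|$ and $n|\cI_{k+1}|$ are $o(z/k)$. By (\ref{E:defect}), so are $\Delta$ and $\Delta'$, for any choice of $\cY$.

To prove {\bf (2.7)}, take $\cY = \mathcal{N}$ and $y = \|\cY\|$. We may assume that $y \le \rho z$. Counting the upper covers of each $A \in \cX$ with weight $\omega(A)/|G|$ gives
$$\Sigma = (n-k)z - \Gamma - \Delta,$$
where $\Gamma$ is the total weight of the covers that lie in $\cR$. We have $\Gamma \le n^{2/5}z$ if $k < m$, and $\Gamma \le n|\cR_{k+1}|$ if $k \ge m$. In both cases $\Gamma = o(nz/k)$.

If $z$ is small, then $\Delta \le K\rho z + o(z/k)$, so $\Sigma = (1 - o(\gamma))(n-k)z$ by (\ref{E:gamma}). Then (\ref{E:spectral}) yields $y \ge \rho z$. If $z$ is large, then $\Sigma = (1 - o(1/k))(n-k)z$, and (\ref{E:spectral}) with $\gamma = 0$ yields $y \ge (1 - o(1/k))\rho z$. Either way, $y \ge \lambda_k(z)z$.

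To prove {\bf (2.8)}, take $\cY = \cW_1$ and $y = \|\cY\|$. Since $z \le p_k/2$,
$$|\cX| \le \frac{|G|p_k}{2} \le \frac12 \left( \binom nk + |G| \, |\cI_k| \right) \le \frac35 \binom nk .$$
So for large $z$ we may use (\ref{E:spectral}) with $i = 0$. For small $z$ we keep the $\gamma$ of (\ref{E:gamma}). In both cases $\gamma \ge 2/(5(k+1))$. We claim that
$$y \le \left(1 - \frac{1}{6k}\right)\rho z .$$
We may assume that $y \ge \rho z/2$, so that $(k+1)y \ge nz/4$. All facets of members of $\cY$ lie in $\cX$, and therefore $\Sigma = (k+1)y - \Delta'$. Here $\Delta' \le Kz + o(z/k)$ if $z$ is small, and $\Delta' = o(z/k)$ if $z$ is large. In both cases $\Sigma = (1 - o(\gamma))(k+1)y$. By (\ref{E:spectral}), $y \le (1 - \gamma/2)\rho z$, which proves the claim.

Finally, (\ref{E:W}) shows that $\|\cW - \cW_1\| = o(\rho z/k)$; when $k < m$ this uses $k^3 n^{2/5} \le n^{7/10}$. Hence $\|\cW\| \le (1 - \frac{1}{10k})\rho z \le \lambda_k(z)z$. This establishes Lemma \ref{L:expand}, and with it Theorem \ref{T:main}. \hfill $\square$

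\end{document}
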